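\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=4pt,parsep=2pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf1}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{No lattice realization of large Haagerup--Izumi doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
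\begin{document}
\maketitle

\begin{abstract}
The Haagerup double is the module category of a unitary subalgebra of the
$E_8$ lattice vertex operator algebra. We prove that this phenomenon does not
persist along the Haagerup--Izumi series, however large the lattice. For every
sufficiently large prime $p$, no unitary, strongly rational conformal
subalgebra of a lattice VOA has the Haagerup--Izumi double of order $p$ as its
module category. The same holds for nonconformal subalgebras with strongly
rational commutant. The central charge is unrestricted. The proof combines a
sign in the modular $S$-matrix, estimates in Gibbs states, a rigidity lemma for
Heisenberg subalgebras, and a third-moment inequality for characters.
\end{abstract}

The Haagerup double has recently been realized by unitary, strongly rational
vertex operator algebras
\[
U\subset U\oplus B=V_{E_6\oplus A_2}\subset V_{E_8},
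\]
where $B$ is a simple $U$-module \cite{Jiao,Riesen,Huang3}. This article shows
that the analogous construction is impossible for an infinite series of
categories.

For odd $n\ge3$, let $\HH_n$ be any untwisted Haagerup--Izumi category of
Q-system type for $\Z/n$ with positive dimensions. Its simple objects are
$\alpha^k$ and $\alpha^k\rho$, with
\[
\alpha^n=\one,\qquad \alpha\rho=\rho\alpha^{-1},\qquad
\rho^2=\one\oplus\textstyle\bigoplus_k\alpha^k\rho,\qquad
d:=\dim\rho=\tfrac12\bigl(n+\sqrt{n^2+4}\bigr).
\]
Such categories exist for every odd $n$ \cite{HuangHI,GSY}. They are
pseudo-unitary, and unitarity is verified for $n\le43$ in \cite{GSY}.

\begin{theorem}\label{main}
There is a constant $p_0$ with the following property. Let $p\ge p_0$ be prime,
and let $L$ be a positive-definite even lattice of any rank. Let
$U\subset V_L$ be a unitary, strongly rational subalgebra which is conformal
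or, more generally, has strongly rational commutant. Then $\Rep(U)$ is not
ribbon equivalent to $Z(\HH_p)$.
\end{theorem}

For inclusions of the same shape as $U\subset V_{E_6\oplus A_2}$, primality is
not needed. Every realization of $Z(\HH_n)$ has a canonical extension
$W=U\oplus B$, recalled below.

\begin{theorem}\label{second}
There are constants $r_0$ and $n_0$ such that, for every odd $n$ and every
unitary, strongly rational $U$ with $\Rep(U)\simeq Z(\HH_n)$,
\[
\rank W_1\le \rank U_1+r_0 ,
\]
and $W$ is not a lattice VOA if $n\ge n_0$.
\end{theorem}

Evans and Gannon proposed looking for the Haagerup VOA inside
$V_{E_6\oplus A_2}$ \cite{EG}, and Bischoff recast this as a problem about
two-element hypergroups acting on lattice theories \cite{Bischoff}. Order five
has also been announced at $c=8$ \cite{Huang5}. Evans and Riesen have announced
nonunitary realizations at every odd order on the branch with $\dim\rho<0$,
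built from lattice VOAs with deformed conformal vectors \cite{ER}. They leave a
uniform realization of the positive branch as an open problem.
Theorem~\ref{main} shows that unitary conformal subalgebras and rational cosets
of lattice VOAs cannot solve it. By contrast, every finite group acts
faithfully on some $V_{E_8}^{\otimes k}$.

These theorems do not disprove the reconstruction conjecture. They leave open
realizations that do not embed in a lattice VOA, for instance subalgebras of
holomorphic orbifolds. We have not computed the constants.

\section*{AI Disclosure}
The arguments and the text were produced by an AI system. No step relies on a
computer calculation. The proofs have not yet been checked by a human reader.

\section{Structure of the Proof and Cited Results}

The proof has three parts.
\begin{enumerate}
\item \textbf{Few currents lie outside $U$.} The $S$-matrix forces $U$ to carry
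at least half of the Gibbs weight of $W$ at the self-dual temperature, although
its index is about $n^2$. If there were many currents outside $U$, the inclusion
would be close to a $\Z/2$-orbifold. A rigidity lemma makes this exact on a
Heisenberg subalgebra, which contradicts the quantum dimensions.
\item \textbf{Bounded corank bounds the order.} This is an inequality for
characters.
\item \textbf{Every lattice embedding has bounded corank.} Here we use the list
of extensions of $U$.
\end{enumerate}

All VOAs are simple and of CFT type. For $v$ of weight $h$ we write
$Y(v,z)=\sum v_mz^{-m-h}$ and $\bar v=(-1)^h\theta v$, where $\theta$ is the PCT
operator. Thus $v_m^*=\bar v_{-m}$ for quasi-primary $v$. We call $v$
\emph{Hermitian} if $\bar v=v$. Cartan subalgebras are always taken to be
spanned by Hermitian currents. The letter $C$ denotes constants independent of
the VOA and of its order. We use the following results.

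\begin{enumerate}[label=(F\arabic*)]
\item If $U$ is unitary and strongly rational, then its modules and $\Rep(U)$
are unitary \cite{OA}. Its conformal extensions correspond to the connected
\'etale algebras in $\Rep(U)$. These algebras are Q-systems, and the extensions
are strongly rational and unitary, with $U$ as a unitary subalgebra
\cite{HKL,CGGH}. In particular, nonvacuum simple modules have positive lowest
weight.

\item For such $U$, the Lie algebra $U_1$ is reductive. A Cartan subalgebra
$\ft$ is spanned by the largest lattice $M\subset\ft$ with $V_M\subset U$. We
have $\dim\ft\le c$, with equality exactly for lattice VOAs \cite{DM,Mason}.
The characters, also when refined by $\ft$, transform by the categorical
$S$-matrix \cite{Zhu,DLN,KM}.

\item Suppose that two strongly rational subalgebras of a holomorphic VOA $V$
are each other's commutants. Then their module categories are braid-reversed
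equivalent, and $V=\bigoplus_MM\otimes M^c$ is the diagonal sum over all simple
modules \cite{KMi,CKM}.

\item The modular data of $Z(\HH_n)$ are those described in the next section.
For prime $p$, a unitary $\HH_p$ has exactly three indecomposable module
categories. Two of the dual categories have Haagerup--Izumi fusion rules. The
third has $p+1$ simple objects, and the nontrivial ones have dimensions $d$ and
$d\pm1$ \cite[Theorem A]{GSY}.

\item An integer-valued function on a finite abelian group whose Fourier
coefficients have $\ell^1$-norm at most $8$ is a signed sum of at most $C$
indicator functions of cosets \cite{GS}.
\end{enumerate}

We also use three elementary facts. A reductive Lie algebra of rank $r$ has
dimension at most $4r^2$. A unitary module is free over the polynomial ring of
creation operators of a Heisenberg subalgebra. Finally, a Hermitian Virasoro
vector has nonnegative zero mode on unitary modules. Consequently, orthonormal
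commuting Hermitian currents satisfy
\begin{equation}\label{charge}
\textstyle\sum_i(J^i_0)^2\le2L_0 .
\end{equation}

\section*{The hypothetical algebra}

Let $G$ and $H$ be abelian groups of odd orders $N$ and $N'=N+4$, with
nondegenerate symmetric bicharacters $\langle\cdot,\cdot\rangle$. We say that a
unitary, strongly rational $U$ has \emph{type $N$} if three conditions hold.
First, its simple modules are
\[
U,\qquad B,\qquad X_a=X_{-a}\ \ (0\ne a\in G),\qquad Y_b=Y_{-b}\ \ (0\ne b\in H).
\]
Second, $W=U\oplus B$ is a conformal extension. Third, in the coordinates
\[
\psi_0=\chi_U+\chi_B,\quad \psi_a=\chi_{X_a},\qquad
\vartheta_0=\chi_B-\chi_U,\quad \vartheta_b=\chi_{Y_b},
\]
the $S$-matrix is given by
\begin{equation}\label{S}
\psi_a(-1/\tau)=\frac1{\sqrt N}\sum_{a'\in G}\langle a,a'\rangle\psi_{a'}(\tau),
\qquad
\vartheta_b(-1/\tau)=-\frac1{\sqrt{N'}}\sum_{b'\in H}\langle b,b'\rangle\vartheta_{b'}(\tau).
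\end{equation}
The quantum dimensions $d_M=\lim_{t\to0}\chi_M(it)/\chi_U(it)$ are then
\[
d_B=\frac{\sqrt{N'}+\sqrt N}{\sqrt{N'}-\sqrt N}>2,\qquad
d_{X_a}=d_B+1,\qquad d_{Y_b}=d_B-1 .
\]
In particular, $U$ is the only invertible module.

A realization of $Z(\HH_n)$, or of its reverse, has type $n^2$, with $d_B=d^2$.
The $S$-matrix is that of (F4). The pointed subcategory of $\HH_n$ corresponds
to a subalgebra of dimension $1+d^2$ of the canonical Lagrangian algebra
\cite[Theorem 4.10]{DMNO}. By the list of dimensions, this subalgebra is
$U\oplus B$.

Put $\Delta=\chi_U-\chi_B$. The case $b=0$ of \eqref{S} gives, for all $t>0$,
\begin{equation}\label{mass}
\sqrt{N'}\,\Delta(it)+\Delta(i/t)=\sum_{b\ne0}\vartheta_b(i/t)\ge0 .
\end{equation}
Taking $t=1$, and then replacing $t$ by $1/t$ and using the case $a=0$ of
\eqref{S}, we obtain
\begin{equation}\label{half}
\Delta(i)\ge0,\qquad
\frac{\Delta(i/t)}{\psi_0(i/t)}\ge-\frac{\psi_0(it)}{\sum_a\psi_a(it)} .
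\end{equation}

Now suppose that $\Rep(U)\simeq Z(\HH_p)$ with $p$ prime. Then
$\Rep(W)\simeq Z(\mathrm{Vec}_{\Z/p})$. Its simple objects are simple currents
$W^a$, indexed by the hyperbolic plane $G=(\Z/p)^2$. For $a\neq0$, both $W^a$
and $W^{-a}$ restrict to $X_a$. The two isotropic lines $I=I_1,I_2$ give
holomorphic extensions $V^I=\bigoplus_{a\in I}W^a$.

\begin{lemma}\label{ext}
The conformal extensions of $U$ are $U$, $W$, $V^{I_1}$, $V^{I_2}$, and one
further holomorphic VOA $V^{(3)}$. The latter contains $U$, $B$, and the $X_a$
with $a\in I_1\cup I_2$, each exactly once, and no other module.
\end{lemma}

\begin{proof}
By (F1), $\HH_p$ is unitary. Lagrangian algebras correspond to indecomposable
module categories \cite{DMNO}, so by (F4) there are three. Every connected
\'etale algebra in a center lies in a Lagrangian one. The subalgebras of a
Lagrangian algebra correspond to the fusion subcategories $\mathcal E$ of its
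module category, and have dimension $p(1+d^2)/\dim\mathcal E$ \cite{DMNO}. For
$V^I$ this gives $U$, $W$ and $V^I$. For $V^{(3)}$, a nontrivial $\mathcal E$
gives dimension at most $p(1+d^2)/(1+(d-1)^2)<2p<d_{Y_b}$, so the subalgebra
is $U$.

The multiplicity vector $\ell$ of $V^{(3)}$ is fixed by $S$. Since $\sqrt{N'}$
is irrational, \eqref{S} gives $\ell_B=1$ and $\ell_{Y_b}=0$. The function on
$G$ with values $2$ at the origin and $\ell_{X_a}$ elsewhere is supported on
$I_1\cup I_2$ and equals its Fourier transform. It is therefore constant on each
punctured line, and the two constants add up to $2$. As $\sum\ell_M^2$ is the
rank $p+1$ of the dual category, both constants are $1$.
\end{proof}

\section*{Few currents lie outside $U$}

Let $U$ have type $N$. Let $P$ be the orthogonal projection of $W$ onto $U$, and
put $Q=1-P$. These projections commute with the modes of $U$. We have
$Pv_mP=0$ for $v\in B$, and $Qv_mP=(Qv)_mP$ for all $v\in W$.

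Fix a Cartan subalgebra $\ft$ of $U_1$. A superscript $\flat$ denotes the
vectors killed by all nonnegative modes of $\ft$. Then $U_1^\flat=0$, so the
reductive Lie algebra
\[
\fb=W_1^\flat
\]
lies in $B$. Its rank is $\rank W_1-\rank U_1$. We consider two kinds of real
spaces $\RR$ of currents.

\emph{The neutral case.} Here $\RR$ is the space of Hermitian elements of $\fb$.

\emph{The charged case.} Here $\Rep(U)\simeq Z(\HH_p)$ with $p\ge5$ prime,
$0\ne a\in I$, and we assume that $(W^a)^\flat_1$ is central in
$(V^I)^\flat_1$. Since $X_a$ occurs once in $V^{(3)}$, the PCT operator of
$V^{(3)}$ restricts to an antiunitary involution of $X_a\cong W^a$. Composing
it with the PCT operator of $V^I$ gives a unitary $U$-module map
$s:W^{-a}\to W^a$. The space
\[
\RR=\{J\in(W^a)^\flat_1: s\bar J=J\}
\]
is a real form of $(W^a)^\flat_1$. For $J\in\RR$, skew-symmetry gives
$s\bar J_lP=J_lP$. As $s$ is unitary,
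\begin{equation}\label{odd}
PA_{kl}P=0,\qquad\text{where } A_{kl}=J_k\bar J_l-\bar J_kJ_l .
\end{equation}

In both cases, put
\[
w_J=J_{-1}\bar J_{-1}\one,\qquad v_J=J_{-2}\bar J_{-2}\one,\qquad
\SSS=\operatorname{span}\{Qw_J,\ Qv_J:J\in\RR\}.
\]

\subsection*{1. A rigidity lemma}

\begin{lemma}\label{rigid}
There is an absolute constant $\varepsilon>0$ such that no unit vector
$J\in\RR$ satisfies both
\begin{gather}
\|Qw_J\|\le\varepsilon\quad\text{and}\quad\|Qv_J\|\le\varepsilon,\tag{A}\\
\|J_0y\|\le\tfrac12\|y\|\quad\text{for all }y\in\SSS.\tag{B}
\end{gather}
\end{lemma}

\begin{proof}
For a unit $J\in\RR$, the currents $J$ and $\bar J$ generate a Heisenberg
algebra of rank one or two. Its conformal vector $\omega_J$ is $w_J/2$ or $w_J$,
respectively. The zero mode of $\omega_J$ is the sum of the oscillator level and
a charge term $Z$, with $0\le Z\le J_0^*J_0$.

Suppose that $J^\circ$ satisfies (A) and (B), with $\varepsilon$ small. By
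\eqref{charge}, every unit $J\in\RR$ within distance $4\varepsilon$ of $J^\circ$
satisfies
\begin{equation}\label{Z}
\langle y,Zy\rangle\le\tfrac12\|y\|^2\qquad(y\in\SSS).
\end{equation}

\begin{enumerate}[label=(\alph*)]
\item \textbf{A bound on the cubic form.} On Hermitian quasi-primary vectors of
weight two, the form $(y,y',y'')=\langle y,y'_0y''\rangle$ is symmetric. As in
\cite{MN}, a maximizer of $(y,y,y)$ on the unit sphere is proportional to a
vector $e$ with $e_0e=2e$. Such an $e$ is a Virasoro vector, of central charge
$2\|e\|^2\ge1/2$ \cite{FQS}. The maximum is $2/\|e\|$, so
$|(y,y,y)|\le4\|y\|^3$ for all $y$.

\item \textbf{Moving $\omega_J$ into $U$.} Put $u=P\omega_J$, $o=Q\omega_J$ and
$f=f(J)=\|o\|$. Since $U$ is a subalgebra, $(u,u,o)=0$. Substituting
$u=\omega_J-o$ and using $(\omega_J,\omega_J,o)=2f^2$ gives
\[
(\omega_J,o,o)=f^2+\tfrac12(o,o,o)\ge f^2-2f^3 .
\]
Now decompose $o$ by oscillator level. The level-two part is
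$f^2\omega_J/\|\omega_J\|^2$. The level-one part $o'$ is $J_{-1}\xi$ in the
neutral case and $J_{-1}\bar\xi+\bar J_{-1}\xi$ in the charged case. Here $\xi$
is the component of $J_1o=J-u_0J$ orthogonal to $J$. The operator $u_0$
preserves $\RR$, so $\xi\in\RR$. By \eqref{Z},
\[
(\omega_J,o,o)\le4f^4+\|o'\|^2+\tfrac12f^2 .
\]
Hence $\|o'\|\ge f/2$ when $f\le1/10$. The derivative of $f^2$ in the direction
$\xi$ is $2\|o'\|^2$, and $\|\xi\|\le\|o'\|$. So the gradient of $f$ on the unit
sphere has norm at least $1/2$ wherever \eqref{Z} holds and $0<f\le1/10$.

Let $J$ minimize $f(J)+\frac14\operatorname{dist}(J,J^\circ)$ on that sphere.
Then $f(J)\le\varepsilon$ and $\operatorname{dist}(J,J^\circ)\le4\varepsilon$.
If $f(J)$ were positive, the gradient at $J$ would have norm at most $1/4$.
Therefore $\omega_J\in U$. Also $\|Qv_J\|\le C\varepsilon$.

\item \textbf{The vector $v_J$ lies in $U$.} Let $F$ be the part of the vacuum
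Fock space of $J,\bar J$ that lies in $W$. Its graded dimensions in weights
$0,\dots,4$ are $1,1,2,3,5$ in the neutral case and $1,0,1,2,4$ in the charged
case. In both cases the $\omega_J$-primary vectors of weight four in $F$ form a
line. The vector $v_J$ is even under $J\mapsto-J$, respectively
$J\leftrightarrow\bar J$, while the primary of weight one, respectively three,
is odd. So $v_J$ is the sum of a Virasoro descendant of $\one$ and a nonzero
vector $j$ on that line.

The projection $Q$ now commutes with the modes of $\omega_J$. Thus $Qv_J=Qj$ is
$\omega_J$-primary, and has weight four for both $\omega_J$ and $\omega$. Its
component with $Z=0$ lies in $F$, so it is a multiple of $j$, of norm
$\|Qj\|^2/\|j\|$. On the other components $Z$ is a positive integer. By
\eqref{Z},
\[
\|Qj\|^2-\|Qj\|^4/\|j\|^2\le\tfrac12\|Qj\|^2 .
\]
As $\|Qj\|\le C\varepsilon$, this forces $Qj=0$.

\item \textbf{All symmetric bilinears preserve $U$.} Put
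$S_{kl}=J_k\bar J_l+\bar J_kJ_l$. The vector $L_{-1}^{m-2}w_J\in U$ is a
combination, with positive coefficients, of the vectors $S_{-k,-l}\one$ with
$k,l\ge1$ and $k+l=m$. These are eigenvectors of $(v_J)_0$, with eigenvalues
proportional to $k^3+l^3-m$. The eigenvalues separate unordered pairs, so each
$S_{-k,-l}\one$ lies in $U$ (compare \cite{DG}). Expanding
${:}J(z)\bar J(z'){:}+{:}\bar J(z)J(z'){:}$ at $z=z'$ shows that
$S_{kl}U\subset U$ for all $k,l\in\Z$.

\item \textbf{The contradiction.} Let $M$ be the simple $U$-module containing
$J$. By skew-symmetry, $M=\sum_lJ_lU$. In the neutral case, $J_{-1}$ therefore
maps $B$ injectively into $U$, which gives $d_B\le1$. In the charged case, (d)
gives a map
\[
M\longrightarrow U\oplus U,\qquad
y\longmapsto\bigl(\bar J_{-1}y+J_{-1}s^{-1}y,\ \ \bar J_{-2}y+J_{-2}s^{-1}y\bigr).
\]
A vector in its kernel is killed by $\bar J_{-1}J_{-2}-J_{-1}\bar J_{-2}$, so
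the map is injective. This gives $d_{X_a}\le2$. Both conclusions are false.
\qedhere
\end{enumerate}
\end{proof}

\subsection*{2. Estimates in Gibbs states}

The next lemma supplies condition (A). The model for it is the stability of
independent sets of density one half in a nearly regular graph.

\begin{lemma}\label{gibbs}
There is an absolute constant $\eta>0$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\mathfrak a$ be an $r$-dimensional space of commuting Hermitian
currents in $\fb$. Suppose that $t\ge1$, $rt\ge1/\eta$ and
$\Delta(i/t)\ge-\eta\,\psi_0(i/t)$. Then a uniformly random unit
$J\in\mathfrak a$ satisfies \textup{(A)} with probability at least $3/4$.
\item Let $\Rep(U)\simeq Z(\HH_p)$ with $p\ge1/\eta$ prime. Suppose that the
center of $(V^I)_1^\flat$ contains currents of every nonzero charge $a\in I$,
and contains $(W^a)_1^\flat$ for at least $p/2$ of them. Then, for one of the
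latter, some unit $J\in\RR$ satisfies \textup{(A)}.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) take $t=1$. Put $x=e^{-2\pi/t}$. For operators on $W$, put
\[
\varphi(A)=\Tr_W(Ax^{L_0})/\Tr_W(x^{L_0}),\qquad
\|A\|_\varphi^2=\varphi(A^*A).
\]
Multiplying by $P$ or $Q$ on either side does not increase this norm. The
involution $\sigma=P-Q$ has $\varphi(\sigma)=\Delta(i/t)/\psi_0(i/t)$. This is
at least $-\eta$ in (i), and is nonnegative in (ii) by \eqref{half}.

\begin{enumerate}[label=(\alph*)]
\item \textbf{The basic identity.} Suppose that $A$ lowers weights by $m$ and
that $PAP=0$. Then $A=QAQ+AP+PA$ is an orthogonal sum. Moreover
$\|AP\|_\varphi^2=\varphi(PA^*A)$ and $\|PA\|_\varphi^2=x^m\varphi(PAA^*)$.
Substituting $P=(1+\sigma)/2$ gives
\begin{equation}\label{basic}
\|QAQ\|_\varphi^2=-\tfrac12\varphi\bigl(\sigma D(A)\bigr),\qquad
D(A)=A^*A+x^mAA^* .
\end{equation}

\item \textbf{Products.} Let $A,A'$ be polynomials in oscillators with
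$PA'P=0$. We claim that
\begin{equation}\label{prod}
\|QAA'P\|_\varphi^2\le K\,\|QAQ\|_\varphi ,
\end{equation}
where $K$ is bounded by oscillator moments that do not involve $P$. Write
$E^\sharp=x^{-L_0}Ex^{L_0}$, so that $\varphi(E'E)=\varphi(E^\sharp E')$. Put
$E=AA'$ and $A''=(A'^\sharp)^*$. Since $QEP=(QAQ)A'P$, moving $A'P$ around the
trace and applying Cauchy--Schwarz gives
\[
\|QEP\|_\varphi^2\le\|QAQ\|_\varphi\,\|EPA''\|_\varphi .
\]
The same argument gives
$\|EPA''\|_\varphi^2\le\|A''(A''^\sharp)^*\|_\varphi\|E^*E\|_\varphi$, which
proves the claim.

\item \textbf{From Gibbs norms to vacuum norms.} The vector
$v'=v_J-\frac15L_{-1}^2w_J$ is Hermitian and quasi-primary, and
\[
T_m:=\sum_{k+l=m}kl\,{:}J_k\bar J_l{:}\;=\;v'_m+\tfrac15(m^2+1)(w_J)_m .
\]
Let $T'_m$ be the right-hand side with $v',w_J$ replaced by $Qv',Qw_J$. Then
\[
\varphi\bigl(P[T'_m,T'_{-m}]\bigr)=\|QT_{-m}P\|_\varphi^2-\|QT_mP\|_\varphi^2 .
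\]
By the commutator formula, the left side is a polynomial in $m$ of degree at
most seven. Quasi-primary vectors of different weights have zero two-point
function, so the coefficient of $m^7$ is
\[
\varphi(P)\Bigl(\frac{\|Qv'\|^2}{7!}+\frac{\|Qw_J\|^2}{25\cdot3!}\Bigr).
\]
We may assume $\varphi(P)\ge1/4$. Take seventh differences with step
$\lfloor t\rfloor$, and average over the starting points
$1,\dots,\lfloor t\rfloor$. This gives
\[
\|Qw_J\|^2+\|Qv_J\|^2\le Ct^{-8}\sum_{0<|m|\le8t}\|QT_mP\|_\varphi^2 .
\]
For an integer $R\ge16$, let $T^R_m$ be the part of $T_m$ with $|k|,|l|\le Rt$.
For $0<|m|\le8t$, each omitted term annihilates an oscillator of frequency at
least $(R-8)t$. In the Gibbs state of free oscillators the omitted terms are
orthogonal, and their squared norms add up to at most
$C\sum_{k\ge(R-8)t}k^6x^k$. Suppose that $\varphi$, on the oscillators of
$J,\bar J$, is at most twice that state. Then
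\begin{equation}\label{detect}
\|Qw_J\|^2+\|Qv_J\|^2\le Ct^{-8}\sum_{0<|m|\le8t}\|QT^R_mP\|_\varphi^2+\delta_R ,
\end{equation}
where $\delta_R\to0$ as $R\to\infty$, uniformly in $t\geq1$. Fix $R$ with
$\delta_R<\varepsilon^2/8$. From now on $C$ may depend on $R$.

\item \textbf{Proof of (i).} Let $J^1,\dots,J^r$ be an orthonormal basis of
$\mathfrak a$. Under $\varphi$ their oscillators are free and independent. Put
\[
D=\sum_i\sum_{0<|m|\le Rt}D(J^i_m).
\]
This operator has mean at most $Crt^2$ and standard deviation at most
$Ct\sqrt{rt}$. Apply \eqref{basic} and average over orthonormal bases. For a
random unit $J$ we get
\[
\mathbb E\sum_{0<|m|\le Rt}\|QJ_mQ\|_\varphi^2
\le Ct^2\bigl(\eta+(rt)^{-1/2}\bigr)\le Ct^2\eta^{1/2}.
\]
The operator $\Phi=t^{-2}\sum_{|k|\le Rt}kJ_k$ therefore satisfies
$\mathbb E\|Q\Phi Q\|_\varphi^2\le C\eta^{1/2}$. By Wick's formula, the constant
$K$ in \eqref{prod} for $A=A'=\Phi$ is bounded independently of $t$. For
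$m\ne0$, the component of $\Phi^2$ of degree $m$ is $t^{-4}T^R_m$, and
components of different degrees are orthogonal. So the right side of
\eqref{detect} has expectation at most $C\eta^{1/4}+\varepsilon^2/8$. For small
$\eta$, Markov's inequality proves (i).

\item \textbf{Proof of (ii).} For each pair $\pm a$ choose a central unit
current $J^a$ of charge $a$. For $r\ge p/4$ of the pairs we can take it in
$\RR$. Then $V^I$ is the tensor product of the Fock spaces of the pairs
$J^a,\bar J^a$ and a multiplicity space. Let $g$ generate the group $\Z/p$ with
fixed points $W$. With $\zeta=e^{2\pi i/p}$,
\[
\prod_{a\ne0}(1-\zeta^ax^m)=\frac{1-x^{pm}}{1-x^m}\ge1 .
\]
Hence the trace of $g^kx^{L_0}$ on all but two of the Fock spaces is bounded for
$k\ne0$. For $k=0$ it is at least $(1-x)^{5-p}$. Average over $k$ to project
onto $W$. It follows that, on invariant operators in the oscillators of any two
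pairs, $\varphi$ has density $1+O(p(1-x)^p)$ with respect to the free Gibbs
state.

Fix $k,l$ with $0<|k|,|l|\le R+1$, and form the operators $A^a_{kl}$ of
\eqref{odd} for our $r$ pairs. In the free state the operators $D(A^a_{kl})$ are
independent and identically distributed. So their average has variance $O(1/p)$
under $\varphi$. Since $\varphi(\sigma)\ge0$, \eqref{basic} shows that the
average of $\|QA^a_{kl}Q\|_\varphi^2$ is $O(p^{-1/2})$. There is therefore one
$a$ for which all these squared norms are $O(p^{-1/2})$. For
$0<|k|,|l|\le R$ and $k+l\ne0$,
\[
[A_{k,R+1},A_{-R-1,l}]=(R+1)(J_k\bar J_l+\bar J_kJ_l).
\]
By \eqref{prod}, $\|QT^R_mP\|_\varphi^2=O(p^{-1/4})$ for $m\neq 0$. Now
\eqref{detect} gives (A). \qedhere
\end{enumerate}
\end{proof}

\subsection*{3. The rank bound}

\begin{proposition}\label{rank}
There is an absolute constant $r_0$ such that $\rank\fb\le r_0$ for every $N$
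and every $U$ of type $N$.
\end{proposition}

\begin{proof}
Let $r=\rank\fb$ be large, and let $J$ be a random Hermitian unit vector in a
Cartan subalgebra of $\fb$. By \eqref{half} and Lemma~\ref{gibbs}(i) with $t=1$,
it satisfies (A) with probability at least $3/4$.

By \eqref{charge}, $\mathbb E\,J_0^{10}\le Cr^{-5}$ as operators in weights at
most four. Also $\dim\SSS\le2(\dim\fb)^2\le32r^4$. So the trace of $J_0^{10}$
compressed to $\SSS$ has expectation at most $C/r$. With probability at least
$3/4$ this trace is below $2^{-10}$, and then (B) holds by Jensen's inequality.
This contradicts Lemma~\ref{rigid}.
\end{proof}

\section*{Bounded corank bounds the order}

Let $U$ be a unitary subalgebra of $V_\Lambda$, with $\Lambda$ unimodular and
with strongly rational commutant $U^c$. Define the \emph{corank} of the
embedding to be
\[
r=\rank\Lambda-\rank U_1-\rank U^c_1 .
\]

\begin{proposition}\label{corank}
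If $U$ has type $N$, then $N$ is bounded in terms of $r$.
\end{proposition}

\begin{proof}
In this proof the constants depend on $r$. The first step exchanges the lattice
attached to $\ft$ for another one, as in \cite{Hohn,Arh}.

\begin{enumerate}[label=(\alph*)]
\item \textbf{Reduction to bounded central charge.} Let $\ft^c$ be a Cartan
subalgebra of $U^c_1$. We may assume that $\mathfrak s=\ft\oplus\ft^c$ lies in
$\mathbb C\Lambda$. Let $M\subset\ft$ be the lattice of (F2). For
$\lambda\in\Lambda\cap\mathfrak s$, the $U$-module generated by $e^\lambda$ is
the spectral flow of $U$ by the projection $\lambda_\ft$. It is invertible
\cite{Li}, hence isomorphic to $U$. So $U$ contains a vector of charge
$\lambda_\ft$ and weight $\lambda_\ft^2/2$, that is, $\lambda_\ft\in M$. Thus
$M$ is an orthogonal summand of $\Lambda\cap\mathfrak s$. The latter is
primitive of corank $r$ in $\Lambda$, so $M^*/M$ has at most $r$ generators. By
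\cite[Corollary 1.10.2]{Nik}, some positive-definite even lattice $M'$ of rank
at most $r+8$ has the same discriminant form.

Decompose each character of $U$ into characters of $V_M$-modules, and replace
these by the corresponding characters of $V_{M'}$-modules. By (F2), the
resulting $q$-series still satisfy \eqref{S}, and they have nonnegative integer
coefficients. From now on $\chi$, $\vartheta$ and $\Delta$ denote the new
series. Their central charge $c'$ lies in $[0,2r+8]$.

The algebra $U$ lies in the VOA of the lattice $\Lambda\cap(\ft^c)^\perp$. This
is an overlattice of $M\oplus(\Lambda\cap\mathfrak s^\perp)$. Replacing $M$ by
$M'$, with the same glue, gives an even lattice $\Lambda'$ of rank at most
$2r+8$. The series $q^{c'/24}\chi_U$ has constant term $1$ and is dominated
coefficientwise by the graded dimension of $V_{\Lambda'}$. Distinct vectors of
$\Lambda'$ are at distance at least $\sqrt2$. Hence $\chi_U(it)\le C(t)$ for
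every $t>0$.

\item \textbf{An upper bound for the third moment.} Put
$\mu_k=\sum_{b\ne0}\vartheta_b(i)^k$ and $\delta=\Delta(i)\in[0,C]$. Cube
\eqref{S} at $\tau=i$ and sum over $b$:
\[
\mu_3-\delta^3=-\frac1{\sqrt{N'}}\sum_{b_1+b_2+b_3=0}
\vartheta_{b_1}(i)\vartheta_{b_2}(i)\vartheta_{b_3}(i)
\le\frac{3\delta\mu_2+\delta^3}{\sqrt{N'}} .
\]
By \eqref{mass}, $\mu_1=(\sqrt{N'}+1)\delta$. Since $\mu_2^2\le\mu_1\mu_3$, it
follows that $\mu_3\le C$.

\item \textbf{A lower bound.} The series $q^{c'/24}\chi_B$ involves only
positive integer powers of $q$, and $\chi_B(i)\le\chi_U(i)\le C$. So we can fix
$t\ge1$, depending only on $r$, with $\Delta(it)\ge1/2$. Apply \eqref{mass} at
$t$, $1/t$ and $2t$. This gives
\[
\sum_{b\ne0}\vartheta_b(i/t)\ge\tfrac14\sqrt{N'},\qquad
\sum_{b\ne0}\vartheta_b(i/2t)\le C\sqrt{N'} .
\]
By the second inequality, the terms $q^e$ with $e>E$ contribute at most
$Ce^{-\pi E/t}\sqrt{N'}$ to the first sum. Fix $E>0$ so that this is at most
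$\sqrt{N'}/8$. Let $\nu_b$ be the contribution of the terms with $e\le E$ to
$\vartheta_b(i/t)$. If $\nu_b\ne0$, then
$\vartheta_b(i)\ge e^{-2\pi E}\max(1,\nu_b)$, because the coefficients are
integers. Therefore
\[
\mu_3\ge e^{-6\pi E}\sum_{b\ne0}\nu_b\ge\tfrac18e^{-6\pi E}\sqrt{N'} .
\]
Together with (b), this bounds $N$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The inequality is Proposition~\ref{rank}. If $W=V_L$, embed $L$ primitively in
an even unimodular lattice. Then $U^c=V_{L^\perp}$, and the corank is
$\rank\fb\le r_0$. Proposition~\ref{corank} bounds $n$.
\end{proof}

This proof applies to every $U$ of type $N$, whether or not $N$ is a square.

\section*{The lattice embeddings}

We now prove Theorem~\ref{main}. Suppose that $\Rep(U)\simeq Z(\HH_p)$, with $p$
a large prime. Embed $L$ primitively in an even unimodular lattice $\Lambda$,
and put $V=V_\Lambda$. The commutant $U^c$ of $U$ in $V$ is a conformal
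extension of $\Com(U,V_L)\otimes V_{L^\perp}$, so it is strongly rational by
(F1). By Proposition~\ref{corank}, it suffices to bound the corank by an
absolute constant.

The double commutant $\widetilde U=\Com(U^c,V)$ is one of the five algebras of
Lemma~\ref{ext}. We first record an observation that is used in every case.

\subsection*{1. Twisted sectors}

Let $V'$ be a simple current extension of a unitary, strongly rational VOA
$V'^{\,0}$, graded by an elementary abelian $p$-group. The dual group acts on
$V'$. By the theorem of Borel and Serre, it stabilizes a Cartan subalgebra $\fh$
of $V'_1$ \cite{BS}. Applying that theorem to a centralizer, we may require
$\fh$ to contain a given family of commuting Hermitian currents of $V'^{\,0}$.

Suppose that an element $\gamma$ of the dual group acts nontrivially on $\fh$.
It preserves the lattice of (F2), so every primitive $p$-th root of unity is an
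eigenvalue. Consider a simple $V'^{\,0}$-module that occurs in a
$\gamma$-twisted $V'$-module. The Heisenberg conformal vector $\omega_\fh$ and
its complement $\omega-\omega_\fh$ are Hermitian Virasoro vectors of
$V'^{\,0}$. The twisted oscillators therefore show that the lowest weight of the
module is at least
\begin{equation}\label{twist}
\frac14\sum_{k=1}^{p-1}\frac kp\Bigl(1-\frac kp\Bigr)=\frac{p^2-1}{24p}>1 .
\end{equation}

\subsection*{2. The case where $\widetilde U$ is holomorphic}

Here $V=\widetilde U\otimes U^c$, and $\widetilde U$ is a lattice VOA by (F2).
We may thus assume that $V=\widetilde U$. The corank is then
$c-\dim\ft=\rank V_1^\flat$.

Let $I$ be an isotropic line whose modules $X_a$ occur in $V$. Let $g$ generate
the group $\Z/p$ acting on $V^I$, and let $\fh\supset\ft$ be a $g$-stable Cartan
subalgebra of $V^I_1$. The Lie algebra $\fl=(V^I)_1^\flat$ has $\fl^g=\fb$. We
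claim that $g$ acts trivially on $\fh$. Granting this, $\fl$ has rank at most
$r_0$. Lemma~\ref{ext} then gives $\dim V_1^\flat\le8r_0^2$, as required.

Suppose that the claim fails. On a $g$-stable simple ideal of $\fl$ the action
of $g$ is inner, since $p>3$. So the stable simple ideals have total rank at
most $r_0$, and total dimension at most $4r_0^2$. The other simple ideals form
orbits of length $p$. The diagonal of an orbit lies in $\fb$, so these ideals
also have rank at most $r_0$.

\begin{enumerate}[label=(\alph*)]
\item \textbf{Every orbit has level greater than $p/512$.} Suppose that an orbit
has level $k\le p/512$. Let $h$ be the coroot of a long root of one of its
ideals, scaled to have norm one. Put $J=p^{-1/2}\sum_jg^jh\in\fb$. The
eigenvalues $\lambda_j$ of $(g^jh)_0$ lie in $(2k)^{-1/2}\Z$. In weights at most
four, $\sum\lambda_j^2\le8$ by \eqref{charge}. Hence
$|J_0|\le8\sqrt{2k/p}\le1/2$ there, and (B) holds.

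The span of the $g^jh$ contains a current of each charge $a\in I$. Its creation
operator of frequency one maps $W$ injectively into $W^a$. So
$\psi_a(it)\ge e^{-2\pi t}\psi_0(it)$, and \eqref{half} gives
\[
\Delta(i/t)\ge-p^{-1}e^{2\pi t}\,\psi_0(i/t).
\]
Take $t=1/\eta$ and $p$ large. Lemma~\ref{gibbs}(i), with $r=1$, shows that $J$
satisfies (A). This contradicts Lemma~\ref{rigid}.

\item \textbf{The case $V=V^{(3)}$.} Put $m=\dim\fl-\dim\fb\ge p-1$. By (a), the
Sugawara central charge of each permuted ideal is at least three quarters of its
dimension. So
\[
c-\dim\ft\ge\tfrac34(m-4r_0^2).
\]
By \eqref{twist}, the modules $W^a$ with $a\notin I$ contain no currents.
Lemma~\ref{ext} therefore gives
\[
c-\dim\ft\le\dim V_1^\flat=\dim\fb+m/2\le4r_0^2+m/2 .
\]
These inequalities are incompatible for large $p$.

\item \textbf{The case $V=V^I$.} All simple ideals of $\fl$ now have level one,
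so by (a) there are no orbits. The semisimple part of $\fl$ has dimension at
most $4r_0^2<p-1$. Hence $g$ acts trivially on its coroot lattice in $\fh$, and
the center of $\fl$ contains currents of every nonzero charge. The center also
contains $(W^a)^\flat_1$ for all but $4r_0^2$ nonzero charges $a$.
Lemma~\ref{gibbs}(ii) provides a charged unit current $J\in\RR$ satisfying (A).
It lies in $\fh$.

Write $V=V_\Lambda$ with $\Lambda\subset\fh$, so that $g$ acts as an isometry of
$\Lambda$. Let $\lambda\in\Lambda$ have $\lambda^2\le8$. The function
$k\mapsto(\lambda,g^k\lambda)$ on $\Z/p$ is integer-valued. Its Fourier
coefficients are the squared lengths $|\lambda_a|^2$ of the eigencomponents of
$\lambda$, and their sum is at most $8$. The cosets in $\Z/p$ are the points and
the whole group. So (F5) gives $|\lambda_a|^2\le C/p$ for $a\ne0$. Thus $J_0$
has norm at most $Cp^{-1/2}$ in weights at most four, and (B) holds. This again
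contradicts Lemma~\ref{rigid}, and the claim is proved.
\end{enumerate}

\subsection*{3. The cases $\widetilde U=W$ and $\widetilde U=U$}

Let $\ft^c$ be a Cartan subalgebra of $U_1^c$. In this subsection $\flat$ refers
to $\ft\oplus\ft^c$, so that the corank is $\rank V_1^\flat$.

If $\widetilde U=W$, put $W^c=U^c$. If $\widetilde U=U$, then $U^c$ has type
$p^2$ by (F3), and we put $W^c=U^c\oplus B^c$. In both cases $\Rep(W^c)$ is the
reverse of $\Rep(W)$, and we can form the simple current extension
\[
V'=\bigoplus_{a\in G}W^a\otimes(W^c)^a .
\]

\begin{enumerate}[label=(\alph*)]
\item \textbf{The currents of $V'$.} Let $\fh\supset\ft\oplus\ft^c$ be a Cartan
subalgebra of $V'_1$ stable under the dual group of $G$. Suppose that $\fh$
contains a current of charge $a\ne0$. Both $W^a$ and $(W^c)^a$ have positive
lowest weight, so that of $W^a$ lies in $(0,1)$. Thus $a$ is not isotropic. The
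module $W^a\otimes W^c$ then occurs in a sector twisted by an automorphism that
acts nontrivially on $\fh$. This contradicts \eqref{twist}.

Hence $\fh\subset W_1\oplus W^c_1$. Proposition~\ref{rank} gives
$\rank V_1'^{\,\flat}\le2r_0$, and so $\dim V_1'^{\,\flat}\le16r_0^2$. If
$\widetilde U=W$, then $V=V'$ and we are done.

Assume from now on that $\widetilde U=U$, so that $V=\bigoplus_MM\otimes M^c$.
The summands $U\otimes U^c$ and $B\otimes B^c$ contribute nothing to
$V_1^\flat$. The summands $X_a\otimes X_a^c$ occur in $V'$, so together they
contribute at most $16r_0^2$ dimensions. Put $x=e^{-2\pi}$ and
$m=\lceil2/x\rceil$. Suppose that $\rank V_1^\flat\ge16r_0^2+m$. Then the sum of
the $Y_b\otimes Y_b^c$ contains orthonormal commuting Hermitian currents
$J^1,\dots,J^m$. We derive a contradiction. All characters below are evaluated
at $\tau=i$.

\item \textbf{A lower bound.} We claim that some set $\Sigma$ of at most $m$ of
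the modules $Y_b$ satisfies
\begin{equation}\label{lym}
\sum_{Y\in\Sigma}\chi_Y\chi_{Y^c}\ge\tfrac1{\sqrt2}\,\chi_U\chi_{U^c}.
\end{equation}
If $Y\otimes Y^c$ contains a current, then it contains a Hermitian one, and
injectivity of its creation operator gives
$\chi_Y\chi_{Y^c}\ge x\chi_U\chi_{U^c}$. This proves the claim if there are at
least $m$ such $Y$. Otherwise let $\Sigma$ consist of all of them. The operators
$J^j_{\pm1}$ map $U\otimes U^c$ into $\bigoplus_{Y\in\Sigma}Y\otimes Y^c$, and
we use a linear version of Sperner's shadow inequality.

Let $\mathsf n=\sum_jJ^j_{-1}J^j_1$. Replace each weight space $E$ of
$U\otimes U^c$ by $\lim_{z\to0}z^{\mathsf n}E$, taken in the Grassmannian. This
does not increase $\dim\sum_jJ^j_{-1}E$ or $\dim\sum_jJ^j_1E$, and the limit is
graded by $\mathsf n$. Let $\Pi$ be the projection onto its piece $E_n$ with
$\mathsf n=n$. The positive operator $\sum_jJ^j_{-1}\Pi J^j_1$ has norm at most
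$n+1$ and trace $(n+m)\dim E_n$. The operator $\sum_jJ^j_1\Pi J^j_{-1}$ has norm
at most $n+m-1$ and trace $n\dim E_n$. Hence
\[
\dim\sum_jJ^j_{-1}E_n\ge\frac{n+m}{n+1}\dim E_n,\qquad
\dim\sum_jJ^j_1E_n\ge\frac n{n+m-1}\dim E_n .
\]
For every $n\ge0$,
\[
x\,\frac{n+m}{n+1}+x^{-1}\frac n{n+m-1}\ge\sqrt2 .
\]
Summing each dimension inequality with the weights $x^{L_0}$, and averaging the
two results, gives \eqref{lym}.

\item \textbf{An upper bound.} Balls in an abelian group with $m$ generators
grow polynomially. So there is a nonempty set $F\subset H$ with $|F|\le C$ and
$|F\cap(F+b)|\ge0.9|F|$ whenever $Y_b\in\Sigma$. Pair \eqref{S} with the
nonnegative function $b\mapsto|F|^{-1}|\sum_{b'\in F}\langle b,b'\rangle|^2$.
Only $\vartheta_0=-\Delta$ can be negative, so
\[
-|F|\,\Delta\le-\sqrt{N'}\sum_{b\in H}\frac{|F\cap(F+b)|}{|F|}\,\vartheta_b
\le\sqrt{N'}\Bigl(\Delta-1.8\sum_{Y\in\Sigma}\chi_Y\Bigr).
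\]
For large $p$ this gives $\sum_{Y\in\Sigma}\chi_Y\le0.6\,\chi_U$. The same bound
holds for $U^c$. The left side of \eqref{lym} is therefore at most
$0.36\,\chi_U\chi_{U^c}$, a contradiction.
\end{enumerate}

In every case the corank is bounded by an absolute constant, and
Proposition~\ref{corank} bounds $p$. Thus, for every $U\subset V_L$ as in
Theorem~\ref{main},
\[
\boxed{\Rep(U)\not\simeq_{\mathrm{ribbon}}Z(\HH_p)\quad\text{for all primes }p\ge p_0.}
\]

\end{document}
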